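\documentclass[prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\dd}{{\rm d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Wr}{\operatorname{Wr}}

\begin{document}
\title{Exact Holograms of Conformal Chern--Simons Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complete asymptotic symmetry algebra of conformal Chern--Simons gravity for the anti-de Sitter boundary conditions of Afshar et al.
The partially massless modes carry two towers of conserved charges, which enlarge the two Virasoro algebras to $W_{(2,2,2,1)}$.
A varying Weyl factor adds a commuting $\hat u(1)$.
In a dual conformal field theory the equation of motion of these modes becomes a null vector equation.
Together with the lowest spins in the bulk spectrum, it determines their exact weights, their four-point function, and one central charge as a function of the other.
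In particular $c_R+c_L=34+{\cal O}(1/k)$, or $35+{\cal O}(1/k)$ if the Weyl factor varies.
For generic coupling we construct a theory with these properties on the sphere and compute its spectrum, which reduces to the known one-loop result at large level $k$.
\end{abstract}

\maketitle

The action of three-dimensional conformal Chern--Simons gravity (CSG) \cite{DJT} is
\begin{equation}
S=\frac{k}{4\pi}\int \tr\Big(\Gamma\wedge\dd\Gamma+\tfrac23\,\Gamma\wedge\Gamma\wedge\Gamma\Big)\,,\qquad k>0\,.
\end{equation}
Its solutions are the conformally flat metrics. These are all locally gauge equivalent, so the dynamics resides at the boundary.
Afshar, Cvetkovi\'c, Ertl, Grumiller and Johansson \cite{A1,A2} proposed boundary conditions on a cylinder $y=0$, with coordinates $x^\pm=\varphi\pm t$, that can be written as
\begin{equation}
g=\frac{e^{2\phi}}{y^2}\,\hat g\,,\qquad
\hat g=\dd y^2+\dd x^+\dd x^-+2y\,u\,(\dd x^+)^2+{\cal O}(y^2)\,.
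\label{bc}
\end{equation}
The function $u(x^+,x^-)$ is the partially massless response.
We take $\hat g$ and $\phi$ to be smooth up to $y=0$ and call the boundary value of $\phi$ $f$.
As in \cite{A1}, the Weyl factor may be
\begin{enumerate}
\item[I.] trivial, $\phi=0$,
\item[II.] fixed, $\de f=0$,
\item[III.] varying, with $f=f(x^+)$ free.
\end{enumerate}
The main result of \cite{A1} is an asymptotic symmetry algebra made of two Virasoro algebras with $c_R=-c_L=12k$. In case~III there is also a $\hat u(1)$, which shifts $c_R$ by one. The existence of a dual conformal field theory (CFT) was conjectured.

In this description $u$ has no charge, and the $so(3,2)$ symmetry of the vacuum is absent.
Afshar \cite{Afshar} found a current of weight $3/2$ in a truncated sector, but it was not part of the symmetry algebra.
Algebras containing $so(3,2)$ were later obtained from other boundary conditions.
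Fuentealba et al.\ \cite{F} found the conformal BMS$_3$ algebra $W_{(2,2,2,1)}$, whose chiral quantization is studied in \cite{Fasquel,GL}.
Gupta and Suryanarayana \cite{GS} found the minimal W-algebra of $sp(4)$ by letting the boundary metric fluctuate.
For the conditions \eqref{bc}, the quantum results known to us are the one-loop partition function and a semiclassical null vector \cite{Bertin,A2}.

Here we keep \eqref{bc} unchanged and obtain three results.
First, the complete asymptotic symmetry algebra is $W_{(2,2,2,1)}$ in cases~I and~II, and $W_{(2,2,2,1)}\oplus\hat u(1)$ in case~III.
Second, under the two conditions (A) and (B) of section~\ref{se:cft}, crossing symmetry fixes the four-point function of the operator $J$ dual to $u$. The central charges and the weights of $J$ are then
\begin{equation}
c_L=13-6s-\frac6s\,,\qquad
c_R=\frac{3(s+2)(2s+1)^2}{s(2s-1)}\,,\qquad
(h,\bar h)=\Big(\frac32+\frac{3}{4s},\,-\frac12+\frac{3}{4s}\Big)\,,
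\label{main}
\end{equation}
where $s=2k+{\cal O}(1)$ is the renormalized coupling. In case~III, $c_R$ is larger by one.
Third, a CFT obeying (A) and (B) exists on the sphere for every irrational $s>3$. Its spectrum is given by \eqref{Z} below.

\section{Trivial Weyl factor}

We use the standard null cone (tractor) description of conformally flat metrics \cite{BEG}.
Locally, $\hat g=\langle\dd X,\dd X\rangle$ for a map $X$ into the null cone of $\mathbb R^{3,2}$.
Let $E_\mu=\pa_\mu X$, and let $Y$ be the null vector orthogonal to the $E_\mu$ with $\langle X,Y\rangle=1$. Then
\begin{equation}
\nabla_\mu E_\nu=-\hat g_{\mu\nu}Y-P_{\mu\nu}X\,,\qquad
\pa_\mu Y=P_\mu{}^\nu E_\nu\,,\qquad
P_{\mu\nu}=\hat R_{\mu\nu}-\tfrac14\hat R\,\hat g_{\mu\nu}\,.
\label{tractor}
\end{equation}
In terms of a dreibein $\hat e^a$, these equations say that the frame $F=(X,E_a,Y)$ obeys $\dd F=F\hat A$. Here $\hat A$ is the flat $so(3,2)$ connection of Horne and Witten \cite{HW}.
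We choose $\hat e^\pm=\dd x^\pm+{\cal O}(y)$ and $\hat e^y=\dd y+{\cal O}(y^2)$.

Let $\gamma^{(2)}_{\alpha\beta}$ be the coefficient of $y^2$ in $\hat g_{\alpha\beta}$, where $\alpha,\beta=\pm$. At $y=0$ define
\begin{equation}
p=P_{++}=-\gamma^{(2)}_{++}\,,\qquad \bar p=P_{--}=-\gamma^{(2)}_{--}\,,\qquad v=\pa_-u\,,\qquad N=E_y\,.
\end{equation}
The induced metric is flat, and the only component of the extrinsic curvature is $K_{++}=u$.
Imposing $\pa_+\pa_-E_\pm=\pa_-\pa_+E_\pm$ on \eqref{tractor} gives $P_{+-}=P_{-y}=0$ and $P_{+y}=2v$ at the boundary. There the frame equations become $\pa_\pm X=E_\pm$ and
\begin{equation}
\begin{aligned}
\pa_+E_+&=-pX-uN\,, & \pa_+E_-&=-\tfrac12Y\,, & \pa_+N&=2uE_--2vX\,, & \pa_+Y&=2pE_-+2vN\,,\\
\pa_-E_-&=-\bar pX\,, & \pa_-E_+&=-\tfrac12Y\,, & \pa_-N&=0\,, & \pa_-Y&=2\bar pE_+\,.
\end{aligned}
\label{frame}
\end{equation}
This system is integrable if and only if
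\begin{equation}
\pa_-p=0\,,\qquad \pa_+\bar p=0\,,\qquad \pa_-^2u+\bar p\,u=0\,.
\label{eom}
\end{equation}
Asymptotic field equations for \eqref{bc} were also studied in \cite{A2}. Where $u\neq0$, the boundary is a quasi-umbilical surface in the sense of \cite{MNP}.

Every solution of \eqref{eom} comes from a metric near the boundary.
Indeed, the null vector $X+yN-\frac12y^2Y$ induces the conformally flat metric
\begin{equation}
\hat g=\big(\dd x^+-y^2\bar p\,\dd x^-\big)\big(\dd x^-+(2yu-y^2p)\,\dd x^+\big)+\big(\dd y+y^2v\,\dd x^+\big)^2\,,
\end{equation}
which obeys \eqref{bc}. For $u=0$ it gives the Ba\~nados metrics \cite{Banados}, and global AdS has $p=\bar p=1/4$.
The boundary data at fixed time are therefore four free functions $(p,\bar p,u,v)$.

Now consider a gauge transformation $\de\hat g={\cal L}_\xi\hat g+2\hat\Omega\,\hat g$ with $\xi$ and $\hat\Omega$ smooth up to $y=0$.
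Denote the boundary values of $(\xi^\pm,\xi^y,\hat\Omega)$ by $(\eps^\pm,\eta,\Omega_0)$.
Requiring $\de\hat g_{y\mu}={\cal O}(y^2)$ fixes the first two $y$-derivatives of $\xi$, in particular
\begin{equation}
\xi^\pm=\eps^\pm-2y\,\pa_\mp\eta+{\cal O}(y^2)\,,\qquad \xi^y=\eta-y\,\Omega_0+{\cal O}(y^2)\,.
\end{equation}
Requiring $\de\hat g_{+-}={\cal O}(y^2)$ fixes
\begin{equation}
\Omega_0=-\tfrac12(\pa_+\eps^++\pa_-\eps^-)\,,\qquad
\pa_y\hat\Omega\big|_{y=0}=2\pa_+\pa_-\eta-2\eta\,\gamma^{(2)}_{+-}\,.
\end{equation}
The remaining conditions, $\de\hat g_{++}={\cal O}(y)$ and $\de\hat g_{--}={\cal O}(y^2)$, are equivalent to
\begin{equation}
\pa_-\eps^+=0\,,\qquad \pa_+\eps^-=-2u\eta\,,\qquad \pa_-^2\eta+\bar p\,\eta=0\,.
\label{par}
\end{equation}
Thus \eqref{par} is necessary and sufficient for preserving \eqref{bc}.
Its solutions are labeled by four free periodic functions at $t=0$, namely $\eps^+$, $\eps^-$, $\eta$ and $\zeta:=\pa_-\eta$.

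The transformations of \cite{A1} are those with $\eta=0$.
The others act on $g$ through a vector field with a normal component at the boundary, accompanied by a Weyl rescaling $\eta/y+\dots$. Separately, neither preserves \eqref{bc}.
Transformations of this kind also appear in \cite{GS}.

At the boundary $\de X=\eps^+E_++\eps^-E_-+\eta N+\Omega_0X$.
Using $\de E_\pm=\pa_\pm\de X$, $\de Y=-2\pa_+\de E_-$ and the orthogonality relations of the frame, we get
\begin{equation}
\begin{aligned}
\de E_+&=\tfrac12(\pa_+\eps^+-\pa_-\eps^-)E_++(\pa_+\eta-u\eps^+)N+(\pa_+\Omega_0-p\eps^+-2v\eta)X-\tfrac12\eps^-Y\,,\\
\de E_-&=\tfrac12(\pa_-\eps^--\pa_+\eps^+)E_-+\zeta N+(\pa_-\Omega_0-\bar p\eps^-)X-\tfrac12\eps^+Y\,,\\
\de N&=-\eta Y-2\zeta E_+-2(\pa_+\eta-u\eps^+)E_-+2(\pa_+\zeta-v\eps^+)X\,.
\end{aligned}
\label{dF}
\end{equation}
Varying the equations for $\pa_+E_+$ and $\pa_-E_-$ in \eqref{frame} then yields
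\begin{subequations}\label{var}
\begin{align}
\de p&=\eps^+\pa_+p+2p\,\pa_+\eps^++\tfrac12\pa_+^3\eps^++3\Wr(\pa_+\eta,u)+\Wr(\eta,\pa_+u)\,,\\
\de\bar p&=\eps^-\pa_-\bar p+2\bar p\,\pa_-\eps^-+\tfrac12\pa_-^3\eps^-\,,\\
\de u&=\eps^+\pa_+u+\tfrac32u\,\pa_+\eps^++\eps^-\pa_-u-\tfrac12u\,\pa_-\eps^--(\pa_+^2+p)\,\eta\,,
\label{du}
\end{align}
\end{subequations}
where $\Wr(a,b)=a\,\pa_-b-b\,\pa_-a$.
The four modes $\eta=e^{i(\pm x^+\pm x^-)/2}$ leave global AdS invariant and complete $so(2,2)$ to $so(3,2)$.

The canonical analysis of \cite{A1,A2} is based on the first order action. This is the $so(3,2)$ Chern--Simons action in the gauge with vanishing dilatation component \cite{HW}. Its symplectic form is
\begin{equation}
\varpi(\de_1,\de_2)=\frac{k}{2\pi}\int_\Sigma\tr\,\de_1A\wedge\de_2A\,,
\end{equation}
with the trace in the five-dimensional representation and $A$ the connection of $g$.
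We show in section~\ref{se:weyl} that for $\de f=0$ one may replace $A$ by $\hat A$.
A gauge transformation $\de F=F\Lambda$ acts as $\de_\Lambda\hat A=D\Lambda$, so on shell
\begin{equation}
\de Q=\varpi(\de_\Lambda,\de)=\frac{k}{2\pi}\oint\dd\varphi\,\tr(\Lambda\,\de\hat A_\varphi)\,.
\end{equation}
This fixes our choice of orientation.
Write $(U\wedge V)W=U\langle V,W\rangle-V\langle U,W\rangle$, so that $\tr(\Lambda\,U\wedge V)=2\langle V,\Lambda U\rangle$. From \eqref{frame},
\begin{equation}
\de\hat A_\varphi=-2\big(\de p\,X\wedge E_-+\de\bar p\,X\wedge E_++\de u\,N\wedge E_-+\de v\,X\wedge N\big)\,.
\end{equation}
Together with \eqref{dF} this gives the finite result
\begin{equation}
\de Q=-\frac k\pi\oint\dd\varphi\,\big[\eps^+\de p+\eps^-\de\bar p+2\eta\,\de v-2\zeta\,\de u\big]\,.
\label{dQ}
\end{equation}
It is conserved, because \eqref{eom} and \eqref{par} imply
\begin{equation}
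\pa_-\big[\eps^+\de p+2\Wr(\eta,\de u)\big]=-2u\eta\,\de\bar p=\pa_+\big[\eps^-\de\bar p\big]\,.
\end{equation}
It is integrable when the initial data of the parameters are state independent.
Let $\eps_0^-(x^-)$ be the chiral function that equals $\eps^-$ at $t=0$. Then
\begin{equation}
Q=-\frac k\pi\oint\dd\varphi\,\big[\eps^+p+\eps_0^-\,\bar p+2\Wr(\eta,u)\big]\,.
\label{Q}
\end{equation}
Each term in the integrand depends on only one of $x^\pm$, so \eqref{Q} holds at all times.
The last term contains the two new towers of charges.
The charges measure all four boundary functions, and any transformation with $\eps^\pm=\eta=0$ has vanishing charge. Hence the list is complete.

The brackets are $\{Q_1,Q_2\}=\de_2Q_1$.
The modes $\eps^+=e^{inx^+}$ and $\eps^-=-e^{-inx^-}$ give the two Virasoro algebras with $c_R=-c_L=12k$.
To obtain the other brackets we evaluate \eqref{var} and $\de v=\pa_-\de u$ at $t=0$.
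With a prime denoting $\pa_\varphi=\pa_++\pa_-$, time derivatives are eliminated by
\begin{equation}
\begin{gathered}
\pa_+\eta=\eta'-\zeta\,,\qquad \pa_+\zeta=\zeta'+\bar p\eta\,,\qquad \pa_+u=u'-v\,,\qquad \pa_+v=v'+\bar pu\,,\\
\pa_-\eps^-=\eps^{-\prime}+2u\eta\,,\qquad
\pa_-^2\eps^-=(\pa_-\eps^-)'+2(v\eta+u\zeta)\,,\qquad
\pa_-^3\eps^-=(\pa_-^2\eps^-)'+4(v\zeta-\bar pu\eta)\,.
\end{gathered}
\end{equation}
It is convenient to use the variables $p+\bar p$, $u$ and $M^\pm$, where
\begin{equation}
M^\pm=p-\bar p+u^2\pm(2v+u')\,,\qquad \tau=p+\bar p+\tfrac12u^2\,.
\end{equation}
The charge $-\frac k\pi\oint\eps\,(p+\bar p)$ has $\eps^\pm=\eps$ and $\eta=\zeta=0$. It generates
\begin{equation}
\de(p+\bar p)=\eps(p+\bar p)'+2\eps'(p+\bar p)+\eps'''\,,\qquad
\de u=(\eps u)'\,,\qquad
\de M^\pm=\eps M^{\pm\prime}+2\eps'M^\pm\,.
\label{W1}
\end{equation}
The charge $\frac{2k}\pi\oint\zeta u$ has $\eps^\pm=\eta=0$. It generates
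\begin{equation}
\de(p+\bar p)=-2\zeta'u\,,\qquad \de u=2\zeta'\,,\qquad \de M^\pm=\mp2\zeta M^\pm\,.
\end{equation}
By \eqref{dQ}, the charge $-\frac k\pi\oint\mu M^+$ has $(\eps^+,\eps^-,\eta,\zeta)=(\mu,-\mu,\mu,\frac12\mu'-u\mu)$. It generates
\begin{equation}
\begin{gathered}
\de(p+\bar p)=\mu M^{+\prime}+2\mu'M^+\,,\qquad \de u=-\mu M^+\,,\qquad \de M^+=0\,,\\
\de M^-=2\big[(\pa_\varphi-u)^3+2\tau(\pa_\varphi-u)+\tau'\big]\mu\,.
\end{gathered}
\label{W3}
\end{equation}
The action of $M^-$ follows from the symmetry that reverses the signs of $u,v,\eta,\zeta$.

Equations \eqref{W1}--\eqref{W3} are the transformation laws of the conformal BMS$_3$ algebra of \cite{F} at level $2k$. The superrotation, dilatation, translation and special conformal currents of that paper are, respectively,
\begin{equation}
-\frac k\pi(p+\bar p)\,,\qquad {\cal D}=\frac k\pi u\,,\qquad {\cal P}=\frac k\pi M^-\,,\qquad {\cal K}=-\frac k\pi M^+\,.
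\end{equation}
This establishes the first result for case~I. The Hamiltonian is
\begin{equation}
H=-\frac k\pi\oint\dd\varphi\,(p-\bar p)=\oint\dd\varphi\,\Big[\tfrac12({\cal K}-{\cal P})+\frac\pi k\,{\cal D}^2\Big]\,.
\end{equation}
The quadratic term amounts to a state dependent chemical potential, whereas the chemical potentials in \cite{F} are fixed.
So the two sets of boundary conditions share a Poisson algebra but have different dynamics.

\section{Fixed and varying Weyl factor}\label{se:weyl}

Write $g=e^{2\sigma}\hat g$ with $\sigma=\phi-\ln y$, and set $\sigma_a=\hat e_a{}^\mu\pa_\mu\sigma$.
The frame of $g$ is obtained from that of $\hat g$ by $X\to e^\sigma X$ and $E_a\to E_a+\sigma_aX$.
Hence $\de A$ is conjugate to $\de\hat A+D\theta$, where $\theta\in so(3,2)$ is defined by
\begin{equation}
\theta X=\de\sigma\,X\,,\qquad \theta E_a=\kappa_aX\,,\qquad \kappa_a=\de\sigma_a-\sigma_a\de\sigma\,.
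\end{equation}
On shell, Stokes' theorem gives
\begin{equation}
\varpi[g]=\varpi[\hat g]+\frac{k}{2\pi}\oint\tr\big(\theta_1\de_2\hat A-\theta_2\de_1\hat A+\theta_1D\theta_2\big)\,.
\end{equation}
The traces are
\begin{equation}
\tr\theta_1\de_2\hat A=2\kappa_{1a}\,\de_2\hat e^a\,,\qquad
\tr\theta_1D\theta_2=2\de_1\sigma\,\dd\de_2\sigma+2\hat e^a(\kappa_{1a}\de_2\sigma-\kappa_{2a}\de_1\sigma)\,.
\end{equation}
Since $\hat e^a\de\sigma_a=\dd\de\sigma-\sigma_a\de\hat e^a$, all terms containing the singular, unvaried $\sigma_a$ cancel. What remains is
\begin{equation}
\varpi[g]=\varpi[\hat g]+\frac k\pi\oint\big(\de_2\sigma\,\dd\de_1\sigma+\de_1\sigma_a\,\de_2\hat e^a-\de_2\sigma_a\,\de_1\hat e^a\big)\,.
\end{equation}
Near the boundary $\de\sigma_a={\cal O}(1)$ and $\de\hat e^a={\cal O}(y)$. Therefore
\begin{equation}
\varpi[g]=\varpi[\hat g]+\frac k\pi\oint\dd\varphi\;\de_2f\,\pa_\varphi\de_1f\,.
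\label{split}
\end{equation}
In cases~I and~II the extra term vanishes, and the previous section applies unchanged.

In case~III we let the transformations \eqref{par} act on $\hat g$ at fixed $f$, which leaves their charges and brackets intact.
In addition, $\de f=\Omega(x^+)$ has the conserved charge $\frac k\pi\oint\dd\varphi\,f\,\pa_\varphi\Omega$.
By \eqref{split} it commutes with all the charges \eqref{Q}. Its modes $\Omega=e^{inx^+}$ obey
\begin{equation}
i\{{\cal J}_n,{\cal J}_m\}=-2kn\,\de_{n+m,0}\,.
\end{equation}
The complete algebra is thus $W_{(2,2,2,1)}\oplus\hat u(1)$.
Reference \cite{A1} quotes the opposite sign of the level, which corresponds to ${\cal J}_n\to i{\cal J}_n$.
For either sign the Weyl mode is a decoupled chiral boson, and including its Sugawara tensor raises $c_R$ by one.
We omit this factor from now on.

\section{CFT interpretation}\label{se:cft}

By \eqref{du}, $u$ is a primary of weights $(3/2,-1/2)$.
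Its equation of motion in \eqref{eom} is the classical form of a level two null vector, as recognized in \cite{Bertin,A2}.
We consider CFTs, not necessarily unitary, whose correlators are single-valued and permutation symmetric.
We parametrize $c_L$ as in \eqref{main}, so that $s=2k+{\cal O}(1)$, and set $a=1/s$.
We take $s>3$ and assume the following.
\begin{enumerate}
\item[(A)] There is a primary $J$ of spin $h-\bar h=2$, with nonzero two-point function, that obeys $(\bar L_{-1}^2-a\bar L_{-2})J=0$.
\end{enumerate}
This gives the weights in \eqref{main}.
It also restricts $J\times J$ to two antiholomorphic families, with weights $0$ and $2a-1$ \cite{BPZ}.
\begin{enumerate}
\item[(B)] In $J\times J$, the only operators of antiholomorphic weight $0$ and spin at most two are the identity and the stress tensor. The primaries in the second family have spin at least four.
\end{enumerate}
Condition (B) holds in the Fock space of the bulk modes, where the second family starts with $J^2$. Spins are integers, so perturbative corrections do not change them.

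Let $G=\langle J(z)J(0)J(1)J(\infty)\rangle$, with $J$ unit normalized, and put $w=z(1-z)$.
As a function of $\bar z$, $G$ obeys the second order BPZ equation.
So does the crossing symmetric correlator of four spinless degenerate fields of weights $(\bar h,\bar h)$ \cite{DF},
\begin{equation}
\begin{gathered}
{\cal G}=|w|^a\Big[\big|z^{1-2a}{}_2F_1(a,1-a;2-2a;z)\big|^2+C_0^2\,\big|{}_2F_1(a,3a-1;2a;z)\big|^2\Big]\,,\\
C_0^2=-\frac{\Gamma(a)\,\Gamma(3a-1)\,\Gamma(2-2a)^2}{\Gamma(1-a)\,\Gamma(2-3a)\,\Gamma(2a)^2}\,.
\end{gathered}
\end{equation}
For $0<a<1/3$ the constant $C_0^2$ is finite and nonzero.
Hence ${\cal G}$ and $\pa_z{\cal G}$ form a basis of solutions of the $\bar z$ equation, and
\begin{equation}
G=r_0\,{\cal G}+r_1\,\pa_z{\cal G}\,.
\end{equation}
The coefficients are ratios of Wronskians. They are independent of $\bar z$, single-valued and smooth, so they are holomorphic for $z\neq0,1$.

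To impose crossing we use the crossing invariant variable $Z$, as in the modular treatment of four-point blocks \cite{CGL}. With $\nu=(1-2z)(2+w)$,
\begin{equation}
Z=\frac{27w^2}{4(1-w)^3}\,,\qquad 1-Z=\frac{\nu^2}{4(1-w)^3}\,,\qquad (1-Z)Z\pa_Z=\frac{\nu\,w}{4(1-w)^2}\,\pa_z\,.
\label{Zvar}
\end{equation}
The function $\Phi=|w|^{4\bar h/3}{\cal G}$ is crossing invariant.
The factor $(1-w)^4/w^4$ is even under $z\to1-z$ and gets multiplied by $z^4$ under $z\to1/z$, which accounts for the spin of $J$.
Crossing symmetry of $G$ is therefore equivalent to
\begin{equation}
G=\frac{(1-w)^4}{w^4}\,|w|^{-4\bar h/3}\,\big[\alpha(Z)+\beta(Z)\,(1-Z)Z\pa_Z\big]\Phi\,.
\label{ansatz}
\end{equation}
Now $1-Z$ has double zeros at $\nu=0$, and $Z$ has triple poles at $w=1$.
By \eqref{Zvar}, regularity of $r_0$ and $r_1$ at these points implies that $\alpha$ and $\beta$ are regular at $Z=1$. It also implies that $\beta$ is regular at $Z=\infty$ and that $\alpha$ has at most a simple pole there.

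The two holomorphic blocks of $\Phi$ solve a Fuchsian equation in $Z$. Its exponents are $\{\rho_0,\rho_1\}$ at $0$, $\{0,\frac12\}$ at $1$ and $\{0,\frac13\}$ at $\infty$, where
\begin{equation}
\rho_0=\tfrac13-\tfrac a2\,,\qquad \rho_1=\tfrac a2-\tfrac16\,.
\end{equation}
The blocks are therefore proportional to
\begin{equation}
b_i=Z^{\rho_i}\,{}_2F_1\big(\rho_i,\rho_i+\tfrac13;2\rho_i+\tfrac56;Z\big)=Z^{\rho_i}(1+e_iZ+\dots)\,,\qquad
e_i=\frac{\rho_i(\rho_i+\frac13)}{2\rho_i+\frac56}\,.
\end{equation}
Condition (B) says that the operator in brackets in \eqref{ansatz} maps $b_0$ to ${\cal O}(Z^{\rho_0})$ and $b_1$ to ${\cal O}(Z^{\rho_1+2})$.
Since $\rho_0\neq\rho_1$, both $\alpha$ and $\beta$ are regular at $Z=0$. Hence $\beta$ is constant and $\alpha$ is linear.
Cancelling the first two orders of $b_1$ gives $\alpha=\beta\,[-\rho_1+(\rho_1-e_1)Z]$.
The normalization of $J$ gives $\beta=1/(\rho_0-\rho_1)$.
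The four-point function is thus unique:
\begin{equation}
G=\frac{2}{1-2a}\,\frac{(1-w)^4}{w^4}\,|w|^{-4\bar h/3}
\Big[(1-Z)Z\pa_Z+\frac{1-3a}{6}-\frac{(1-3a)(2+3a)}{18(1+2a)}\,Z\Big]\Phi\,.
\label{four}
\end{equation}

Applying the bracket to $b_0$, we find the holomorphic factor of the identity channel,
\begin{equation}
\Big(\frac{1-w}{w}\Big)^{2h}\big(1+eZ+\dots\big)\,,\qquad
e=\frac{\rho_0(\rho_0-\frac23)+\rho_1-e_1}{\rho_0-\rho_1}=-\frac{(2+3a)(4+3a)}{18(1+2a)}\,.
\end{equation}
By (B) and the conformal Ward identity, it must equal $z^{-2h}(1+2h^2z^2/c_R+\dots)$.
Since $(1-w)/w=z^{-1}(1+z^2+\dots)$ and $Z=\frac{27}{4}z^2+\dots$, we obtain
\begin{equation}
\frac{2h^2}{c_R}=2h+\frac{27}{4}\,e=\frac{3a(2-a)}{8(1+2a)}\,.
\end{equation}
With $h=\frac34(2+a)$, this is the value of $c_R$ in \eqref{main}. Consequently,
\begin{equation}
c_R+c_L=34+\frac{12(3s+1)}{s(2s-1)}=34+\frac9k+{\cal O}(k^{-2})\,,\qquad
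h+\bar h=1+\frac{3}{4k}+{\cal O}(k^{-2})\,.
\label{sum}
\end{equation}
The displayed terms are insensitive to a finite shift of $k$.
The values of \cite{A1} are $c_R+c_L=0$ in cases~I and~II, and $1$ in case~III.
They miss a contribution of the same order as that of the Weyl boson, which turns them into $34$ and $35$.

Applying the bracket to $b_1$ gives the coefficient of $|z|^a$ in $G$. This is the squared structure constant of the spin four operator,
\begin{equation}
C^2=C_0^2\,\frac{9(1-9a^2)(2+3a)(4+3a)}{16(1-2a)(1+2a)^2(3+2a)}\,.
\end{equation}
As $a\to0$ we have $C_0^2\to4/3$ and $C^2\to2$, as Wick's theorem requires.

The nonlinear terms in the classical brackets provide a further check.
The observable $u(0)$ is the charge with initial data $\zeta=\frac{\pi}{2k}\de(\varphi)$ and $\eps^\pm=\eta=0$.
Near the origin, \eqref{par} gives $\eta\approx\frac{\pi}{2k}\de(x^+)\,x^-$.
Inside the future light cone it follows that $\eps^-\approx-\frac\pi k\,u\,x^-$, so \eqref{du} yields $\{u(x),u(0)\}\approx\frac{\pi}{2k}u^2$.
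In the CFT, the term $(x^+x^-)^{a/2}J^2$ of the operator product gives $[J(x),J(0)]\approx i\pi a\,J^2$ in the same region.
The two agree for $s=2k$.

\section{Construction of the dual CFT}

We now show that (A) and (B) can be realized for every irrational $s>3$.
The method is the gluing of chiral vertex operators with matching braid matrices \cite{MS}; a related gluing of two Virasoro algebras appears in \cite{FZ}.
We use three known facts.
\begin{enumerate}
\item[(i)] The minimal W-algebra ${\cal W}$ of $sp(4)$ \cite{KW,GS} is freely generated by a stress tensor, $\widehat{sl}(2)$ currents of level $\ell$, and a bosonic doublet $G^\pm$ of primaries of weight $3/2$. Its central charge is $-6\ell(1+2\ell)/(5+2\ell)$, and $\langle G^+G^-\rangle\neq0$ for $\ell\neq0,-3/2$. We set $\ell=-s-2$.
\item[(ii)] At irrational level, an $\widehat{sl}(2)$ module with finite-dimensional energy levels bounded from below is a direct sum of irreducible Weyl modules ${\cal A}_j$, $j\in\frac12\mathbb N_0$ \cite{KL}. At our level their weights are $-j(j+1)/s$.
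\item[(iii)] Let $\bar{\cal V}_j$ be the irreducible antiholomorphic Virasoro module with central charge $c_L$ and weight $\bar h_j=j(j+1)/s-j$. It is a Verma module modulo one null vector at level $2j+1$. A doublet vertex operator $\psi_{j'j}:{\cal A}_j\to{\cal A}_{j'}$ exists exactly for $j'=j\pm\frac12$, and is unique up to scale. The same holds for the degenerate vertex operator $\bar\chi_{j'j}:\bar{\cal V}_j\to\bar{\cal V}_{j'}$ of weight $\bar h_{1/2}=\bar h$. Products of these operators continue analytically, and exchanging two neighbors acts by constant matrices \cite{BPZ,TK,FFK}.
\end{enumerate}

By (i) and (ii) we can decompose
\begin{equation}
{\cal W}=\bigoplus_j{\cal C}_j\otimes{\cal A}_j\,,\qquad
G^\pm(z)=\sum_{j'=j\pm1/2}{\cal Y}_{j'j}(z)\otimes\psi^\pm_{j'j}(z)\,.
\end{equation}
The difference $T$ between the stress tensor and the Sugawara tensor acts on the spaces ${\cal C}_j$. Its central charge is
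\begin{equation}
\frac{6(s+2)(2s+3)}{2s-1}-\frac{3(s+2)}{s}=\frac{3(s+2)(2s+1)^2}{s(2s-1)}\,,
\label{coset}
\end{equation}
and ${\cal Y}$ is a $T$-primary of weight $\frac32+\frac3{4s}$.
These are the values in \eqref{main}, obtained here without any use of crossing.
We define
\begin{equation}
{\cal H}=\bigoplus_j{\cal C}_j\otimes\bar{\cal V}_j\,,\qquad
J(z,\bar z)=\sum_{j'=j\pm1/2}{\cal Y}_{j'j}(z)\otimes\bar\chi_{j'j}(\bar z)\,.
\label{glue}
\end{equation}

To prove that $J$ is local, we check that $\psi$ and $\bar\chi$ can be normalized to have the same exchange matrices.
Let $\omega=e^{i\pi/s}$, and let $R$ be the counterclockwise exchange.
The exponents in $\psi\times\psi$ are $-a/2$ for the symmetric triplet and $3a/2$ for the antisymmetric singlet.
Those in $\bar\chi\times\bar\chi$, as powers of $\bar z$, are $a/2$ and $1-3a/2$.
In both cases $R$ has eigenvalues $\omega^{-1/2}$ and $-\omega^{3/2}$.
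For $j\to j\pm1$ only the first eigenvalue occurs, and for $0\to0$ only the second.

For $j\to j$ with $j>0$, $R$ is a $2\times2$ matrix acting on the intermediate spins $j\pm\frac12$.
In both cases the monodromy of the inner operator around the origin is $B={\rm diag}(\omega^{-2j},\omega^{2j+2})$.
A full rotation of both operators gives $(RB)^2=\omega^3$, while $\det RB=-\omega^3$. Hence $\tr RB=0$.
Together with $\tr R$ and $\det R$ this fixes
\begin{equation}
R_{++}=-\frac{\omega^{2j+3/2}}{[2j+1]}\,,\qquad
R_{--}=\frac{\omega^{-2j-1/2}}{[2j+1]}\,,\qquad
R_{+-}R_{-+}=\omega\,\frac{[2j][2j+2]}{[2j+1]^2}\,,
\end{equation}
where $[n]=\sin(\pi n/s)/\sin(\pi/s)$.
The last product is nonzero for irrational $s$.
The only remaining freedom, the value of $R_{+-}$, is matched recursively in $j$ by rescaling $\bar\chi_{j+1/2,j}$.

Products $\psi\psi$ with different intermediate spins are linearly independent.
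Locality of $G^\pm$ therefore implies that ${\cal Y}$ has the inverse transposed exchange matrices.
These cancel against those of $\bar\chi$, so $J(z_1,\bar z_1)J(z_2,\bar z_2)=J(z_2,\bar z_2)J(z_1,\bar z_1)$.

An $n$-point function of $J$ is a finite sum of products of ${\cal Y}$-blocks and $\bar\chi$-blocks.
The ${\cal Y}$-blocks are obtained from the rational correlators of $G^\pm$ by inverting a fundamental solution of the Knizhnik--Zamolodchikov equations.
So both kinds of blocks continue to all configurations of distinct points.
Exchanges of neighbors generate the braid group, and hence every $n$-point function is single-valued and permutation symmetric.
By construction, it obeys the Virasoro Ward identities and factorizes on ${\cal H}$ in any radial ordering.

The fields $J$, $T$ and $\bar T$ generate all of ${\cal H}$ from the vacuum.
To see this, note that the $\bar{\cal V}_j$ are irreducible and inequivalent.
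The generated subspace is therefore $\bigoplus_j{\cal C}'_j\otimes\bar{\cal V}_j$, with the ${\cal C}'_j$ stable under $T$ and ${\cal Y}$.
Then $\bigoplus_j{\cal C}'_j\otimes{\cal A}_j$ contains the vacuum and is stable under all generators of ${\cal W}$, so ${\cal C}'_j={\cal C}_j$.

It remains to count the states. Let $X_j(x)=x^{2j}+x^{2j-2}+\dots+x^{-2j}$, and define $m_j(q)$ by
\begin{equation}
\prod_{n=1}^\infty\frac{1}{(1-xq^{n+1/2})(1-x^{-1}q^{n+1/2})}=\sum_jm_j(q)\,X_j(x)\,.
\label{mj}
\end{equation}
Since ${\cal W}$ is freely generated, dividing its character by the contribution of the currents gives
\begin{equation}
\tr_{{\cal C}_j}q^{L_0}=\frac{q^{j(j+1)/s}\,m_j(q)}{\prod_{n\geq2}(1-q^n)}\,.
\end{equation}
Here $m_0=1+q^4+\dots$ and $m_1=q^3+\dots$.
Thus the stress tensor is the only holomorphic current of spin one or two, and the sector $j=1$ starts at spin four.
This is condition (B). Condition (A) holds by construction, so the four-point function of this theory is \eqref{four}.

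By (iii), the character of $\bar{\cal V}_j$ is $\bar q^{\,j(j+1)/s}X_j(\bar q^{1/2})/\prod_{n\geq2}(1-\bar q^n)$. We arrive at
\begin{equation}
\tr_{\cal H}\,q^{L_0}\bar q^{\bar L_0}
=\prod_{n=2}^\infty\frac{1}{|1-q^n|^2}\;\sum_{j\in\frac12\mathbb N_0}|q|^{2j(j+1)/s}\,m_j(q)\,X_j(\bar q^{1/2})\,.
\label{Z}
\end{equation}
For $s\to\infty$ the sum becomes the product \eqref{mj} at $x=\bar q^{1/2}$.
This is precisely the one-loop partition function of CSG on thermal AdS, Eq.~(2.40) of \cite{Bertin}.
At finite $s$ the one-loop result is corrected: states whose partially massless quanta combine to $sl(2)$ spin $j$ acquire the energy shift $2j(j+1)/s$.

The theory \eqref{glue} differs from the chiral quantization of $W_{(2,2,2,1)}$ in \cite{Fasquel,GL}. Here $J$ depends on both coordinates and has an anomalous dimension.
The central charges are nevertheless related: $c_R+26-c_L$ equals the central charge in Eq.~(15) of \cite{GL} at level $-s-\frac12$.
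This is what one expects from reducing the currents of ${\cal W}$ to a holomorphic Virasoro algebra, as in \cite{FKN}.

Several questions remain open.
We have not derived (A) and (B) from a bulk path integral, nor fixed the relation between $s$ and $k$ beyond leading order.
The identification of \eqref{glue} with quantum CSG is therefore still a conjecture. It is supported by the uniqueness of \eqref{main} and \eqref{four}, the classical bracket and the one-loop determinant.
Equations \eqref{main} and \eqref{four} hold for all $s>3$, but the construction of higher correlators requires irrational $s$.
The trace \eqref{Z} describes thermal AdS only, and we make no claim about modular invariance.
Finally, $c_L$ and $\bar h$ are negative, so the search for a unitary dual raised in \cite{A1} needs different boundary conditions or a different quantization.

\end{document}
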